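\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\newtheorem{ex}[prop]{Example}
\newcommand\Br{\mathrm{Br}}
\newcommand\Pic{\mathrm{Pic}}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\Gal{\mathrm{Gal}}
\newcommand\inv{\mathrm{inv}}
\newcommand\ov{\overline}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\F{\mathbb F}
\newcommand\A{\mathcal A}
\newcommand\PP{\mathcal P}
\newcommand\OO{\mathcal O}
\newcommand\p{\mathfrak p}

\begin{document}
\title{The image of odd torsion Brauer evaluation and weak approximation on diagonal quartic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
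We determine the image of the evaluation map for the odd torsion of the Brauer group of every diagonal quartic surface over every $p$-adic field, including the $p$-primary part. Over an arbitrary number field we deduce that a non-constant class of odd order obstructs weak approximation, unless it has order $3$ and the equation has one of two explicit shapes at every place above $3$. We obtain the corresponding classification for classes of order prime to $6$ on diagonal $K3$ surfaces of degree $2$. On diagonal surfaces of any degree $d$, we show that non-constant classes of prime order greater than $6d^3$ always obstruct weak approximation.
\end{abstract}

\section{Introduction}

Diagonal quartic surfaces are a standard test case for the Brauer--Manin obstruction on $K3$ surfaces. Their non-constant Brauer classes of odd order are transcendental, and the Galois module that produces them is known \cite{IS,GS}. The remaining problem is to find the values of these classes at local points. In this paper we solve it over all $p$-adic fields, and hence over all number fields.

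Over $\Q$ only the orders $3$ and $5$ occur, and the evaluation maps were computed by Ieronymou and Skorobogatov \cite{IS,IScorr}. Over a finite extension of $\Q_p$, Ieronymou \cite[Thm.~A]{I} proved that a class of odd order \emph{prime to $p$} has constant evaluation. He deduced a sufficient condition for the odd torsion not to obstruct weak approximation over a number field \cite[Thm.~B]{I}. For classes of order divisible by $p$, the general results of Bright and Newton \cite{BN} require a smooth model. Assuming good reduction, Ambrosi, Newton and Pagano \cite[\S6]{ANP} prove surjectivity of evaluation for individual classes of order $p$, among them classes on squares of CM elliptic curves. Kummer surfaces of CM elliptic curves over $\Q$ are treated in \cite{AN}. Here we allow any reduction, any ramification and any power of $p$, and we evaluate all classes simultaneously.

Our method applies equally to the degree $2$ surfaces of \cite{GLN}. By a \emph{diagonal $K3$ surface} over a field $k$ of characteristic zero we mean
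$$X:\ a_0x_0^{n_0}+a_1x_1^{n_1}+a_2x_2^{n_2}+a_3x_3^{n_3}=0,\qquad a_j\in k^*,$$
where either $(n_j)=(4,4,4,4)$ and $X\subset\mathbb P^3$, or $(n_j)=(2,6,6,6)$ and $X\subset\mathbb P(3,1,1,1)$. We put $d=4$ and $d=6$ respectively.

Let $B(X)\subset\Br(X)$ be the group of classes of order prime to $d$ that vanish on the zero-cycle class $c_1(\OO(1))^2$. The degree of this class divides $d$, so $B(X)$ maps isomorphically onto the prime-to-$d$ part of $\Br(X)/\Br_0(X)$, where $\Br_0(X)$ is the image of $\Br(k)$. For a quartic this is the whole odd part. We write $M\{\ell\}$ for the $\ell$-primary part of a torsion group $M$, and $M^\vee=\Hom(M,\Q/\Z)$.

Let $K/\Q_p$ be a finite extension with normalised valuation $v$, and let $e=v(p)$. For $X/K$ consider
$$\Phi_K:X(K)\to B(X)^\vee,\qquad \mathbf x\mapsto\big(\A\mapsto\inv_K\A(\mathbf x)\big).$$
If $p\equiv-1\bmod d$, put $B^+(X)=B(X)\{p\}$. If $p\equiv1\bmod d$, then $\mu_d\subset\Z_p^*$, and we shall see that $B(X)\{p\}=B^+(X)\oplus B^-(X)$. Here the automorphism $x_3\mapsto\zeta x_3$ acts on $B^\pm(X)$ as multiplication by $\zeta^{\pm1}$, and the two summands are isomorphic groups.

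We call $X/K$ \emph{exceptional} if $p=d-1$ and, after scaling the equation and the variables and permuting variables with the same exponent, one of the following holds:
\begin{itemize}
\item[(E1)] $e=1$ and $(v(a_0),\dots,v(a_3))=(0,0,0,p)$;
\item[(E2)] $e=2$, $(v(a_0),\dots,v(a_3))=(0,0,p,p)$ and $-a_2/a_3\notin K^{*d}$.
\end{itemize}

\begin{thmA}
Let $X/K$ be a diagonal $K3$ surface with $X(K)\neq\emptyset$. If $p\mid d$ or $X$ is exceptional, then $\Phi_K=0$. In every other case the image of $\Phi_K$ is exactly the direct summand $B^+(X)^\vee$ of $B(X)^\vee$.
\end{thmA}

For a quartic, the vanishing on the prime-to-$p$ part is \cite[Thm.~A]{I}, of which we give a short proof. Case (E1) accounts for the constant evaluation maps found over $\Q$ in \cite[Thm.~2.3]{IScorr}. Case (E2) cannot be seen over $\Q$; it occurs in Example \ref{ex:E2}.

Over a number field $F$, summing the local maps gives $\Phi:X(\mathbb A_F)\to B(X)^\vee$, whose zero fibre is $X(\mathbb A_F)^{B(X)}$.

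\begin{thmB}
Let $X/F$ be a diagonal $K3$ surface with $X(\mathbb A_F)\ne\emptyset$. If $X$ is exceptional at every place above the prime $d-1$, then the image of $\Phi$ is the annihilator of $B(X)\{d-1\}$. Otherwise $\Phi$ is surjective.

In particular, a non-zero $\A\in B(X)$ satisfies $X(\mathbb A_F)^{\A}=X(\mathbb A_F)$ if and only if $\A$ has order $d-1$ and $X$ is exceptional at every place above $d-1$.
\end{thmB}

\begin{rem}
For a quartic, it follows that $X(\mathbb A_F)^{\Br(X)_{\rm odd}}=X(\mathbb A_F)$ holds precisely when either $B(X)=0$, or $3B(X)=0$ and $X$ is exceptional at all places above $3$. The sufficient condition of \cite[Thm.~B]{I} turns out to force $B(X)=0$; see Remark \ref{rem:compare}.
\end{rem}

Part of this picture persists in every degree.

\begin{thmC}
Let $X\subset\mathbb P^3$ be the surface $a_0x_0^d+a_1x_1^d+a_2x_2^d+a_3x_3^d=0$, with $d\ge4$ and all $a_j\neq0$.
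\begin{itemize}
\item[(i)] Over a finite extension $K$ of $\Q_p$, every element of $\Br(X)$ of order prime to $2dp$ has constant evaluation on $X(K)$.
\item[(ii)] Over a number field $F$ with $X(\mathbb A_F)\neq\emptyset$, let $\A\in\Br(X)$ be a class whose order modulo $\Br_0(X)$ is divisible by a prime $p>6d^3$. Then $X(\mathbb A_F)^{\A}\ne X(\mathbb A_F)$.
\end{itemize}
\end{thmC}

The bound in (ii) is independent of $F$ and of the coefficients. We do not claim that it is optimal.

We follow Skorobogatov and Zarhin \cite{SZ12} and \cite[\S5.1]{IS} in writing evaluation maps as cup products on elliptic curves. In \S2 we compute these cup products by Hilbert symbols of higher units, a technique used for zero-cycles by Hiranouchi and Hirayama \cite{HH}, building on Kawachi \cite{Kaw}. An averaging argument descends the result to the ground field, whatever the reduction type. In \S3 we cover $X(K)$ by products of cosets of formal groups and prove Theorem A. Theorem B is proved in \S4 and Theorem C in \S5.

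\section{Cup products on elliptic curves over local fields}

In \S\S2--4 we have $d\in\{4,6\}$. Let $\Gamma_k=\Gal(\ov k/k)$ and $\Lambda=\Z[\mu_d]\subset\ov k$. For $c\in k^*$ let $E^c$ be the curve $y^2=x^3-cx$ if $d=4$, and $y^2=x^3-c$ if $d=6$. The ring $\Lambda$ acts by $[\zeta](x,y)=(\zeta^{-2}x,\zeta^{-3}y)$, so that $\alpha\in\Lambda$ acts on the tangent space as $\alpha$. Put $E_0=E^1$.

For $E=E^c$, $E'=E^{c'}$ and a prime $\ell\nmid d$, let
$$\PP_\ell=\Hom_{\rm cont}(T_\ell E\otimes_{\Lambda\otimes\Z_\ell}T_\ell E',\mu_{\ell^\infty})\cong\Lambda\otimes\Q_\ell/\Z_\ell .$$
An element killed by $\ell^n$ is a pairing $m:E[\ell^n]\times E'[\ell^n]\to\mu_{\ell^n}$ with $m(\alpha S,S')=m(S,\alpha S')$ for all $\alpha\in\Lambda$. The action of $\Gamma_k$ on $\PP_\ell$ is semilinear. If an element of $\Gamma_{k(\mu_d)}$ acts on the two Tate modules by $u$ and $u'$, then it acts on $\mu_{\ell^\infty}$ by $u\bar u=u'\bar u'$. It therefore acts on $\PP_\ell$ by $\bar u/u'$, which has norm one.

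Now take $k=K$. Write $\delta$ for the Kummer maps. For $m\in\PP_\ell^{\Gamma_K}$ put
$$\langle P,Q\rangle_m=\inv_K\, m_*(\delta P\cup\delta Q),\qquad P\in E(K),\ Q\in E'(K).$$
This is additive in $P$, $Q$ and $m$. Passing to a finite extension $L$ multiplies it by $[L:K]$.

For the rest of this section assume $p\nmid d$, and write $p\equiv\varepsilon\bmod d$ with $\varepsilon=\pm1$. Extend $v$ to $\ov K$ and let $\p=\{\alpha\in\Lambda:v(\alpha)>0\}$. The curve $E_0$ has good reduction, ordinary if $\varepsilon=1$ and supersingular if $\varepsilon=-1$. The torsion in its kernel of reduction is $E_0[\p^\infty]$. We use the parameter $z=-x/y$ on its formal group.

\subsection{Hilbert symbols and the Kummer map}

Let $L/K$ be a finite extension containing a fixed primitive $p$th root of unity $\zeta_p$. Let $w$ be its normalised valuation, and put $e^*=pe/(p-1)$. We write the Hilbert symbol of order $p$ additively, with values in $\F_p=\frac1p\Z/\Z$.

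Recall \cite[Ch.~I, IV]{FV} that $1-s$ is a $p$th power if $v(s)>e^*$, and that the $p$th roots of the units $1-s$ with $v(s)\ge e^*$ generate the unramified extension of degree $p$. Thus
\begin{equation}\label{eq:theta}
(1-s,y)=w(y)\,\theta(s)\qquad\text{for } v(s)\ge e^*,
\end{equation}
where $\theta$ is a non-zero additive function that vanishes for $v(s)>e^*$. For non-zero $x,y$ of positive valuation we also have
\begin{equation}\label{eq:steinberg}
(1+x,1+y)=\Big(1-xy,\ x\,\frac{1+y}{1+x}\Big).
\end{equation}
This follows by expanding $(a,1-a)=0$ for $a=(1+x)/(1-xy)$ and using that $p$ is odd. In particular the left side vanishes if $v(xy)>e^*$. Both formulae hold for every odd $p$.

Suppose that $L\supset K(\mu_d,E_0[p])$. Choose $0\ne T\in E_0[\bar\p]$ and write the Weil pairing of $S$ with $T$ as $\zeta_p^{\tau(S)}$. Then $\tau$ kills $\p E_0[p]$. Composing $\delta$ with this character gives $\delta_T:E_0(L)\to L^*/L^{*p}$.

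\begin{lem}\label{lem:kummer}
There is $\lambda\in L^*$ with $p\mid w(\lambda)$ and
$$v(\lambda)=0\ \text{ if }\varepsilon=1,\qquad v(\lambda)=pe/(p^2-1)\ \text{ if }\varepsilon=-1,$$
such that for every $P\in E_0(L)$ reducing to zero, $\delta_T(P)$ is represented by $1+\lambda z(P)u_P$ with $v(u_P-1)>0$.
\end{lem}

\begin{proof}
Let $A=(1,0)$, a point of order $2$. Let $f$ be the function with divisor $p(T)-p(O)$ and $f(A)=1$. With a suitable sign convention for the Weil pairing, $\delta_T(P)=f(A+P)$, see \cite[Thm.~X.1.1]{Sil}. On the smooth model over $\OO_L$ the section $A$ is disjoint from $T$ and $O$, so the divisor of $f$ has no vertical component. Hence $f(A+P)\in1+z\OO_L[[z]]$, where $z=z(P)$. In this proof a bar denotes reduction.

If $\varepsilon=1$, then $\bar T\ne\bar O$, so $\bar f$ is not a $p$th power. The differential $d\bar f/\bar f$ is regular and non-zero, so it does not vanish at $\bar A$. The linear coefficient of $f(A+P)$ is therefore a unit, which we take as $\lambda$.

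Let $\varepsilon=-1$. The formal group has height $2$ and is defined over $\Z_p$, so $z_T=z(T)$ has valuation $e/(p^2-1)$. Write $f=1+\lambda_0\xi$, where $\lambda_0\in L^*$ and $\xi$ has non-zero reduction. Since $\bar\xi(\bar A)=0$, the function $\bar\xi$ is not constant, and so has a pole at $\bar O$, its only possible pole. At the origin
$$f=u(z)(1-z_T/z)^p\equiv u(z)(1-z_T^pz^{-p})\pmod{pz_T},\qquad u\in\OO_L[[z]]^*.$$
As $v(pz_T)>v(z_T^p)$, comparing polar parts shows that we can take $\lambda_0=z_T^p$. Then $\bar f=1$, so $\bar u=1$, and the polar part of $\bar\xi$ is $-z^{-p}$. Thus $d\bar\xi$ is regular. It is non-zero, since otherwise $\bar\xi$ would be the $p$th power of a function with a single simple pole. So $d\bar\xi$ does not vanish at $\bar A$, and $\xi(A+P)\in z\OO_L[[z]]$ has a unit as its linear coefficient. Take $\lambda$ to be $z_T^p$ times this unit.
\end{proof}

\subsection{The pairing on formal groups}

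Choose $\gamma$ with $\gamma^d=c$, and identify $E$ with $E_0$ over $\ov K$ by $(x,y)\mapsto(x/\gamma^2,y/\gamma^3)$. Let $\widehat E$ denote the subgroup of points whose image in $E_0$ reduces to zero. An element $\sigma\in\Gamma_K$ acts on $\widehat E(\ov K)$ by $z\mapsto\gamma\sigma(z/\gamma)$. Thus $z$ identifies $\widehat E(K)$ with the set of elements of $\gamma K$ of positive valuation. Define $\gamma'$, $\widehat E'$ and $z'$ in the same way.

Let $r,r'\in\{1,\dots,d\}$ be congruent to $v(c),v(c')$ modulo $d$. Consider the condition
\begin{equation}\label{eq:exc}
p=d-1,\ \text{ and either }\ e=1,\ \{r,r'\}=\{p,d\}\ \text{ or }\ e=2,\ r=r'=p.
\end{equation}

\begin{prop}\label{prop:modp}
Let $m\in\PP_p^{\Gamma_K}$ be non-zero and killed by $\p$. Then $N=dpe/(p-\varepsilon)$ is an integer congruent to $r+r'$ modulo $d$. The pairing $\langle\ ,\ \rangle_m$ vanishes on $\widehat E(K)\times\widehat E'(K)$ if and only if \eqref{eq:exc} holds.
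\end{prop}

\begin{proof}
The extension $L=K(\mu_d,\gamma,\gamma',E_0[p])$ is Galois over $K$. Its degree is prime to $p$, because $(\Lambda/p)^*$ has order prime to $p$. We may therefore test vanishing by computing the pairing over $L$.

The pairing
$$m_0(S,S')=\zeta_p^{\sum_{\zeta\in\mu_d}\tau(\zeta S)\tau(\zeta^{-1}S')}$$
belongs to $\PP_p[\p]$. Let $P\in\widehat E(L)$ and $Q\in\widehat E'(L)$ have non-zero parameters $z,z'$ with $v(zz')\ge N/d$. Note that $N/d=e^*-2v(\lambda)$. Lemma \ref{lem:kummer} and formulae \eqref{eq:theta}, \eqref{eq:steinberg} give, up to a fixed sign,
$$\langle P,Q\rangle_{m_0}=\sum_{\zeta\in\mu_d}\big(\delta_T(\zeta P),\delta_T(\zeta^{-1}Q)\big)=d\,w(z)\,\theta(\lambda^2zz').$$
Let $\mathfrak a=\{s\in L:v(s)\ge N/d\}$. If $v(s)=N/d$, then $w(s)$ is a positive multiple of $p$. So every non-zero $s\in\mathfrak a$ can be written as $zz'$ with $w(z)=1$ and $w(z')>0$. In particular $m_0\ne0$.

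Since $\PP_p[\p]\cong\Lambda/\p$, we have $m=\alpha m_0$ with $\alpha\notin\p$. As $[\alpha](z)=\alpha z+\cdots$, we obtain
\begin{equation}\label{eq:lead}
\langle P,Q\rangle_m=w(z)\,\Theta(zz')\qquad\text{for } v(zz')\ge N/d,
\end{equation}
where $\Theta:\mathfrak a\to\F_p$ is additive, non-zero, and vanishes when $v(s)>N/d$.

The left side of \eqref{eq:lead} is invariant under $\Gal(L/K)$, because $m$ is. Taking $w(z)=1$ shows that $\Theta$ is invariant under the action $s\mapsto\gamma\gamma'\sigma(s/(\gamma\gamma'))$. The group has order prime to $p$, so averaging gives $s\in\mathfrak a\cap\gamma\gamma'K$ with $\Theta(s)\ne0$. Then $v(s)=N/d$, which proves the first assertion. Note that $p\mid N$.

Let $j$ be the least positive integer with $j\equiv r\bmod d$ and $p\nmid j$. If $j<N$, choose $z\in\gamma K$ with $v(z)=j/d$ and put $z'=s/z$. These are parameters of $K$-points, and \eqref{eq:lead} is non-zero for them.

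If $p>d$, then $j=r<N$. Otherwise $p=d-1$ and $N=pe$. In that case $j=r$ if $r\neq p$, and $j=2p+1$ if $r=p$. So $j\ge N$ happens exactly when $e=1$ and $r\in\{p,d\}$, or $e=2$ and $r=p$. Since $r+r'\equiv-e\bmod d$, this is condition \eqref{eq:exc}.

Finally, under \eqref{eq:exc} all $K$-points satisfy $v(zz')\ge(r+r')/d\ge N/d$. Equality throughout forces $e=2$ and $v(z)=p/d$, whence $p\mid w(z)$. So \eqref{eq:lead} always vanishes.
\end{proof}

Put $M=\PP_p^{\Gamma_K}$. If $\varepsilon=-1$, let $M^+=M$ and $M^-=0$. If $\varepsilon=1$, then $\mu_d\subset K$, and we let $M^+$ and $M^-$ be the $\p$-primary and $\bar\p$-primary parts of $M$. In this case $M^+\cong M^-$, because $\Gamma_K$ acts on the two components of $\PP_p$ by inverse characters.

\begin{prop}\label{prop:image}
For $P_0\in E(K)$ and $Q_0\in E'(K)$ consider the map
$$(P_0+\widehat E(K))\times(Q_0+\widehat E'(K))\to M^\vee,\qquad(P,Q)\mapsto(m\mapsto\langle P,Q\rangle_m).$$
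If \eqref{eq:exc} holds, then $pM=0$ and the map is zero. Otherwise its image is $(M^+)^\vee$.
\end{prop}

\begin{proof}
Let $K_1=K(\mu_d,\gamma,\gamma')$, an extension of degree prime to $p$.

Assume \eqref{eq:exc}, so that $p$ is inert in $\Lambda$. An element of $\Gamma_{K_1}$ that acts on $E_0[p^2]$ by $u$ acts on $\PP_p[p^2]$ by $\bar u/u$. If $M$ had an element of order $p^2$, all these $u$ would lie in $(\Z/p^2)^*$. The absolute ramification index of $K_1(E_0[p^2])$ would then not be divisible by $p^2$. This is impossible, since a point of order $p^2$ has $v(z)=e/(p^2(p^2-1))$. Hence $pM=0$. By supersingularity, every point of $E(K)$ has a prime-to-$p$ multiple in $\widehat E(K)$, and similarly for $E'$. The map is therefore zero by Proposition \ref{prop:modp}.

Assume now that \eqref{eq:exc} fails. We first show that $M^-$ pairs trivially, for which we may suppose $\varepsilon=1$. Over $K_1$, an element of $M^-$ factors through the projections to the unramified module $E_0[\bar\p^n]$, for some $n$. If $p^nP'=P$ and $\sigma$ lies in the inertia group of $K_1$, then $\sigma P'-P'$ reduces to zero, so it lies in $E_0[\p^n]$. The projections of $\delta P$ and $\delta Q$ are therefore unramified. Their cup product vanishes, since the residue field has cohomological dimension one.

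It remains to prove surjectivity onto $(M^+)^\vee$, and we may assume $M^+\ne0$. Choose $0\ne m\in M^+[p]$. By Proposition \ref{prop:modp} there is $Q_1\in\widehat E'(K)$ with $\langle\widehat E(K),Q_1\rangle_m\ne0$. For at least one $Q\in\{Q_0,Q_0+Q_1\}$ we then have $\langle\widehat E(K),Q\rangle_m\ne0$.

Any other non-zero element of $M^+[p]$ is $\alpha m$ for a Galois-invariant $\alpha\in(\Lambda/\p)^*$. We can lift $\alpha$ to $\Lambda\cap K$, and the lift is an automorphism of $\widehat E(K)$. Hence the same $Q$ works for all non-zero elements of $M^+[p]$. The homomorphism $m'\mapsto\langle\,\cdot\,,Q\rangle_{m'}$ from $M^+$ to the character group of the compact group $\widehat E(K)$ is thus injective. By duality, $P\mapsto\langle P,Q\rangle$ maps $\widehat E(K)$ onto $(M^+)^\vee$. The same then holds for any coset of $\widehat E(K)$.
\end{proof}

\section{Evaluation maps over local fields}

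\subsection{From the surface to elliptic curves}

Let $X/k$ be a diagonal $K3$ surface. Split the four indices into two pairs, which for the moment we relabel $\{0,1\}$ and $\{2,3\}$. For $t\in k^*$ define affine curves
$$C:\ a_0x_0^{n_0}+a_1x_1^{n_1}=t,\qquad C':\ a_2x_2^{n_2}+a_3x_3^{n_3}=-t.$$
The natural map $g:C\times C'\to X$ is a $\mu_d$-torsor over an open subset of $X$, as in \cite{SK}.

A curve $ax^{n}+by^{n'}=t$ of one of these types has the following morphism $h$ to $E^c$. The first row is taken from \cite[\S5.1]{IS}.
$$\begin{array}{c|c|c|c}
(n,n')&c&h(x,y)&\deg h\\ \hline
(4,4)&4abt^2&\big(-4abx^2y^2,\ 4abxy(ax^4-by^4)\big)&8\\
(2,6)&a^3bt^2&\big(at/y^2,\ a^2tx/y^3\big)&2\\
(6,6)&4abt^4&\big(t^2/(xy)^2,\ t^2(ax^6-by^6)/(xy)^3\big)&12
\end{array}$$
In each case $h(\zeta x,\zeta'y)=[\zeta\zeta']h(x,y)$ for $\zeta\in\mu_n$ and $\zeta'\in\mu_{n'}$. Scaling coordinates over $\ov k$ identifies $h$ with the map for $a=b=t=1$. That map is \'etale over $\Z[1/d]$, because it pulls back the invariant differential $dx/y$ of $E^c$ to the generator $-2\,dy/x^{n-1}$.

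We obtain $h:C\to E$ and $h':C'\to E'$, and form $\PP_\ell$ for this pair.

\begin{prop}\label{prop:dict}
Let $\ell\nmid d$. There is a Galois-equivariant isomorphism $\PP_\ell\cong\Br(\ov X)\{\ell\}$ under which the automorphism $x_j\mapsto\zeta x_j$ acts as $\zeta\in\Lambda$, for every $j$ and $\zeta\in\mu_{n_j}$. It induces an isomorphism $\PP_\ell^{\Gamma_k}\to B(X)\{\ell\}$, $m\mapsto\A_m$, with
$$\A_m(g(R,R'))=m_*\big(\delta h(R)\cup\delta h'(R')\big)\qquad\text{for }R\in C(k),\ R'\in C'(k).$$
\end{prop}

\begin{proof}
For quartics this is essentially contained in \cite[\S3, \S5.1]{IS}. Let $m$ be invariant and killed by $\ell^n$. The cup product, through $m$, of the torsors $[\ell^n]:E\to E$ and $[\ell^n]:E'\to E'$ is a class in $\Br(E\times E')$ with value $m_*(\delta P\cup\delta Q)$ at $(P,Q)$. Let $\mathcal C_m$ be its pull-back to $C\times C'$.

An element $\zeta$ of the covering group $\mu_d$ acts on $E\times E'$ by $([\zeta^q],[\zeta^{-q}])$, where $q=d/n_0+d/n_1$. So it fixes $\mathcal C_m$ over $k(\mu_d)$, an extension of degree at most $2$. Hence $\A_m=d^{-1}{\rm cor}_g(\mathcal C_m)$ is the unique $\ell$-primary class over $k(X)$ with $g^*\A_m=\mathcal C_m$. Corestriction preserves unramified classes, so $\A_m\in\Br(X)$. By uniqueness, $x_j\mapsto\zeta x_j$ sends $\A_m$ to $\A_{\zeta m}$. Taking $\zeta=-1$ shows that $\A_m\in B(X)$.

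Over $\ov k$, the cup product identifies $\PP_\ell$ with $\Br(\ov E\times\ov{E'})\{\ell\}$; see \cite[Prop.~3.3]{SZ12} and \cite[\S2]{AN}, where the elements of $\PP_\ell$ appear as antilinear homomorphisms. The degrees of $h$ and $h'$ are prime to $\ell$, so $\PP_\ell\to\Br(\ov X)\{\ell\}$ is injective. Since $\ov X$ has Picard number $20$, both groups are isomorphic to $(\Q_\ell/\Z_\ell)^2$, and the map is bijective.

It remains to see that $B(X)\{\ell\}\to\Br(\ov X)$ is injective. Each character of $\prod_j\mu_{n_j}$ occurs at most once in $H^2(\ov X)$. This is classical for Fermat surfaces \cite{SK}, and the degree $2$ surface is a quotient of the Fermat sextic. So $\Gamma_{k(\mu_d)}$ acts diagonally on $\Pic(\ov X)\otimes\Q(\mu_d)$, by roots of unity of $\Q(\mu_d)$. Thus $\Gamma_k$ acts on $\Pic(\ov X)$ through a group of order prime to $\ell$, and $H^1(k,\Pic(\ov X))\{\ell\}=0$.
\end{proof}

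In particular the $\Lambda$-module structure on $\Br(\ov X)\{\ell\}$ does not depend on the pairs or on $t$. Over $K$, the group $M^\pm$ corresponds to $B^\pm(X)$.

\subsection{Proof of Theorem A}

Let $\mathbf x=(x_j)\in X(K)$ and $u_j=a_jx_j^{n_j}$. For each $i$ we have
\begin{equation}\label{eq:pairs}
\sum_{j\ne i}(u_i+u_j)=2u_i .
\end{equation}
So we can choose the pairs with $t=u_0+u_1\ne0$. Then $\mathbf x=g(R,R')$ for the $K$-points $R=(x_0,x_1)$ and $R'=(x_2,x_3)$.

Let $\ell\nmid dp$. The inertia group of $K(\mu_d)$ acts on $T_\ell E$ and $T_\ell E'$ through $\mu_d$, by \cite[Thm.~6]{ST}. So $E$ and $E'$ acquire good reduction over an extension of degree prime to $\ell$. There both Kummer classes are unramified, and their cup product is zero. By Proposition \ref{prop:dict}, $B(X)\{\ell\}$ vanishes at $\mathbf x$. This proves the theorem if $p\mid d$.

Assume $p\nmid d$. Divide the equation by a constant so that $\min_j v(u_j)=0$. By \eqref{eq:pairs} we can now choose the pairs so that $t$ is a unit. Each pair then contains an index $j$ for which $u_j$ is a unit.

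After scaling $C$ to the curve with $a=b=t=1$, the point $R$ is integral. The integral $\ov K$-points with the same reduction as $R$ form a $\Gamma_K$-stable subset $\Delta\subset C(\ov K)$. By \'etaleness and Hensel's lemma, $h$ maps $\Delta$ bijectively onto $h(R)+\widehat E(\ov K)$. Taking invariants, it maps $\Delta(K)$ onto $h(R)+\widehat E(K)$. Define $\Delta'$ similarly. By Propositions \ref{prop:image} and \ref{prop:dict}, the set $g(\Delta(K)\times\Delta'(K))$, which contains $\mathbf x$, has image $0$ under $\Phi_K$ if \eqref{eq:exc} holds, and image $B^+(X)^\vee$ otherwise.

It remains to show that \eqref{eq:exc} holds at every $\mathbf x$ if and only if $X$ is exceptional. Let $b_j$ be the class of $(d/n_j)v(a_j)$ modulo $d$, computed after the above division. If $u_j$ is a unit then $b_j=0$. The table therefore shows that $(b_j)$ is a permutation of $(0,0,r,r')$ modulo $d$. We now return to the original numbering of the indices.

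Suppose that $X$ has the form (E1) or (E2). For $u_j\neq0$, the integer $v(u_j)$ is even when $v(a_j)=0$ and odd when $v(a_j)=p$. The minimum of the $v(u_j)$ is attained at least twice. It cannot be odd: this is clear in case (E1), and in case (E2) Hensel's lemma would give $-a_2/a_3\in K^{*d}$. So the minimum is attained at an index with $v(a_j)=0$ and $n_j=d$, and is divisible by $d$. The division thus leaves the $b_j$ unchanged, and \eqref{eq:exc} holds.

Conversely, suppose that \eqref{eq:exc} holds at every point. When $d=6$ we have $b_0\in\{0,3\}$, so $b_0\neq p$. Using any one point, we can therefore bring $e$ and the valuations to the form in (E1) or (E2). In the second case, suppose that $-a_2/a_3=y^d$ with $y\in K$. At the point $(0:0:1:y)$ we then have $b_1=-p=1$ in $\Z/d$, which contradicts \eqref{eq:exc}. So $X$ is exceptional.\qed

\section{Diagonal $K3$ surfaces over number fields}

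\begin{proof}[Proof of Theorem B]
The group $B(X)$ is finite \cite{SZ08}. It has odd order, so archimedean places contribute nothing. By Theorem A the image of $X(F_v)$ in $B(X)^\vee$ is a subgroup $H_v$ for every finite place $v$, and $H_v=0$ for almost all $v$. The image of $\Phi$ is therefore the subgroup $\sum_vH_v$. Its annihilator consists of the classes that vanish at all local points.

Let $0\ne\A\in B(X)\{p\}$. Its image in $\Br(\ov X)$ is non-zero, so it has a non-zero $\p$-primary component for some prime $\p\mid p$ of $\Lambda\subset\ov F$. Choose a place of $\ov F$ above $\p$, and let $v$ be its restriction to $F$. Then $\A$ has a non-zero component in $B^+(X_{F_v})$. By Theorem A it is non-zero at some point of $X(F_v)$, unless $X_{F_v}$ is exceptional.

The prime $d-1$ is inert in $\Lambda$, so for $p=d-1$ every place $v\mid p$ arises in this way. The annihilator is therefore $B(X)\{d-1\}$ if $X$ is exceptional at all places above $d-1$, and is zero otherwise. In the first case $B(X)\{d-1\}$ is killed by $d-1$, by Proposition \ref{prop:image}.
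\end{proof}

The local computation also restricts which primes can occur.

\begin{cor}\label{cor:cong}
Suppose that $B(X)\{p\}\ne0$, where $p\equiv\varepsilon\bmod d$ and $\varepsilon=\pm1$. Then for every place $v\mid p$, with ramification index $e_v$, the number $de_v/(p-\varepsilon)$ is an integer and
$$\frac{de_v}{p-\varepsilon}\equiv\varepsilon\sum_j\frac d{n_j}\,v(a_j)\pmod d .$$
\end{cor}

\begin{proof}
Take $t=1$. Over $F_v$ we have $M\ne0$, hence $M^+\ne0$. Apply the first assertion of Proposition \ref{prop:modp}.
\end{proof}

\begin{rem}\label{rem:compare}
Let $d=4$ and $B(X)\{p\}\ne0$. The corollary gives $4e_v\ge p-1$. It gives $2e_v\ge p-1$ if all $v(a_j)$ are even, and $e_v\ge p-1$ if they are all zero. In the notation of \cite[\S4]{I}, this says that $p\notin I_{F,\alpha}$. Since $G_{F,\alpha}$ contains all prime divisors of $|B(X)|$, the hypothesis $G_{F,\alpha}\subset I_{F,\alpha}$ of \cite[Thm.~B]{I} implies $B(X)=0$.
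\end{rem}

\begin{ex}\label{ex:E2}
Over $F=\Q(\sqrt{-3})$ consider
$$X:\ x_0^4-x_1^4+3\sqrt{-3}\,(x_2^4+4x_3^4)=0 .$$
The product of the coefficients is $108$, and $-3\cdot108=-4\cdot3^4$. Hence $B(X)\{3\}\ne0$ by \cite[Thm.~1.1, Prop.~3.3]{IS}. Corollary \ref{cor:cong} excludes all other primes. At the unique place above $3$ the surface satisfies (E2). So $X$ has a transcendental class of order $3$, yet the odd torsion imposes no condition on its adelic points.
\end{ex}

\begin{ex}
The surface $x_0^4+x_1^4=x_2^4+x_3^4$ is nowhere exceptional. Taking $t=1/2$ gives $E=E'=E_0$, so $\Gamma_{F(i)}$ acts on $\PP_p$ by $\bar u/u$. By Galois descent, $\PP_p[p]$ has non-zero invariants over $F$ if it has them over $F(i)$. Thus the odd torsion obstructs weak approximation over $F$ if and only if, for some odd prime $p$, the group $\Gamma_{F(i)}$ acts on the $p$-torsion of $y^2=x^3-x$ through $\F_p^*$.
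\end{ex}

\section{Diagonal surfaces of arbitrary degree}

Now let $d\ge4$ be arbitrary and let $X$ be as in Theorem C. Define $B(X)$, $C$, $C'$ and $g$ as before. Let $D,D'$ be the smooth projective closures of $C,C'$, with Jacobians $J,J'$ and divisors at infinity $H,H'$. The map $g$ extends to the complement of $H\times H'$. By purity, $g^*\A\in\Br(D\times D')$ for all $\A\in\Br(X)$. We shall use the classical fact that each character of $\mu_d\times\mu_d$ occurs at most once in $H^1(\ov D)$, see \cite{SK}.

Over $K$, let $n\A=0$, and lift $g^*\A$ to $H^2(D\times D',\mu_n)$. The geometric K\"unneth component of this lift in $H^1\otimes H^1$ is a Galois-equivariant pairing $m:J[n]\times J'[n]\to\mu_n$. For divisors $Z,Z'$ of degree zero on $D,D'$ we have
\begin{equation}\label{eq:kunneth}
\inv_K\,g^*\A(Z\times Z')=\pm\langle[Z],[Z']\rangle_m ,
\end{equation}
where the right side is defined as in \S2. This follows from the multiplicativity of the Hochschild--Serre spectral sequence, since the cycle class of a divisor of degree zero maps, up to sign, to its Kummer class.

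\subsection{Proof of Theorem C (i)}

We may assume that $\A\in B(X)\{\ell\}$ with $\ell\nmid 2dp$. By \eqref{eq:pairs}, any $K$-point of $X$ is $g(R,R')$ for a suitable choice of the pairs and of $t$.

For a closed point $Q$ of $C'$, the cycle $g_*(H\times Q)$ is a multiple of the line section $x_2=x_3=0$, on which $\A$ vanishes. By moving divisors, $g^*\A$ vanishes on $H\times Z'$ for every divisor $Z'$, and similarly on $Z\times H'$. Therefore
$$d^2\,\inv_K\A(g(R,R'))=\pm\langle[dR-H],[dR'-H']\rangle_m .$$
It suffices to show that the Kummer classes on $J$, and likewise on $J'$, are unramified. The $\ell$-adic completion of $J(K)$ is finite. So it is enough to prove that $H^1(I,T_\ell J)$ is torsion-free, where $I$ is the inertia group.

The ring $\Z[1/d][\mu_d\times\mu_d]$ is a product of Galois-stable factors $\Lambda_f\cong\Z[1/d,\mu_f]$ with $f\mid d$. Each non-zero summand $V$ in the resulting decomposition of $T_\ell J$ is the Tate module of an isogeny factor with complex multiplication by $\Q(\mu_f)$. By \cite[Thm.~6]{ST}, the inertia group $I_f$ of $K(\mu_f)$ acts on $V$ through the roots of unity of $\Q(\mu_f)$. The kernel $I'$ of this action has index prime to $\ell$. Hence $H^1(I_f,V)$ embeds in the torsion-free group $\Hom(I',V)$.

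Since $d$ is inverted, $\Lambda_f$ is unramified over its ring of $I$-invariants. So there is $b\in\Lambda_f$ whose trace under $I/I_f$ is $1$. The identity ${\rm cor}(b\cdot{\rm res}(x))=x$ shows that $H^1(I,V)$ embeds in $H^1(I_f,V)$.\qed

\subsection{Proof of Theorem C (ii)}

Taking a multiple and subtracting a constant class, we may assume that $\A\in B(X)$ has order $p$. It suffices to find a place where its evaluation is not constant. The lattice $\Pic(\ov X)$ has rank at most $d^3-4d^2+6d-2<p-1$, so it has no automorphism of order $p$. Hence $H^1(F,\Pic(\ov X))[p]=0$, and the image $\ov\A\in\Br(\ov X)[p]$ is non-zero.

\medskip\noindent\emph{Step 1: the choice of a place.}
Fix $\ov F\subset\mathbb C$ and let $G=\mu_d^4$. Decompose $H^2(X(\mathbb C),\Z_{(p)})$ according to the Galois orbits of characters of $G$. If no character in an orbit occurs in $H^0(\ov X,\Omega^2)$, the corresponding summand is algebraic by the Lefschetz theorem, and maps to zero in $\Br(\ov X)[p]$. So $\ov\A$ has a non-zero component on which $G$ acts through $\Z[\chi]/\p$, for some character $\chi$ occurring in $H^0(\ov X,\Omega^2)$ and some prime $\p\mid p$ of $\Z[\chi]$.

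Choose a place of $\ov F$ above $\p$, with residue field $\ov\F_p$, and let $K$ be the corresponding completion of $F$. Then $\ov\A\otimes1$ has a non-zero $\chi$-component in $\Br(\ov X)[p]\otimes\ov\F_p$.

Choose a point of $X(K)$. As in \S3.2, arrange that $t$, $u_0$ and $u_2$ are units and all $u_j$ are integral. Let $m$ be the pairing in \eqref{eq:kunneth}, with $n=p$. The map $g^*$ is $G$-equivariant, and is injective on $2$-forms and on $\Br(\ov X)[p]$. The other two K\"unneth components are algebraic. So $m$ has a non-zero $\chi$-component, and $\chi$ occurs in $H^0(\ov D,\Omega^1)\otimes H^0(\ov{D'},\Omega^1)$.

By \eqref{eq:kunneth}, it suffices to prove the following claim.

\smallskip\noindent\emph{Claim. There are $R_1,R_2\in C(K)$ and $R'_1,R'_2\in C'(K)$ such that $\langle R_1-R_2,R_1'-R_2'\rangle_m\ne0$.}
\smallskip

In Steps 2 and 3 we prove the claim assuming $de\ge p-1$. In Step 4 we show that this inequality is automatic.

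\medskip\noindent\emph{Step 2: a differential form.}
Let $L/K$ be generated by $\mu_d$, the $d$th roots of the $\pm a_j/t$, and the $p$-torsion of $J$ and $J'$. This is a Galois extension of degree prime to $p$: by multiplicity one, $\Gamma_{K(\mu_d)}$ acts diagonally on $J[p]\otimes\ov\F_p$ and $J'[p]\otimes\ov\F_p$.

Over $L$ both curves become the Fermat curve, with its smooth model $\mathcal D/\OO_L$. Let $\beta^d=a_1/t$ and $\beta'^d=-a_3/t$. The residue disc of the chosen point of $C$ has the parameter $z$ obtained from $\beta x_1$ by subtracting its value at that point. The Galois action on the disc is $z\mapsto\beta\sigma(z/\beta)$, so its $K$-points are those with $z\in\beta K$. Define $z'$ on $C'$ similarly, using $\beta'x_3$.

Represent $T\in J[p]$ by a divisor on $\mathcal D$ that avoids the reduction of the chosen point. Let $f_T$ be a function whose divisor is $p$ times this divisor, so that $f_T\in\OO_L[[z]]^*$. We use two known facts.
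\begin{itemize}
\item Pairing the Kummer class of a degree zero divisor $Z$ with $T$ gives $f_T(Z)\in L^*/L^{*p}$, up to sign \cite{Sch}.
\item The map $T\mapsto\omega_T=df_T/f_T\in H^0(\mathcal D,\Omega^1)/p$ is the Hodge--Tate map \cite{Col}. By Fargues \cite[Thm.~3]{Far}, the cokernel of its linearisation is killed by the elements of valuation $e/(p-1)$.
\end{itemize}
The linearisation is equivariant for $\mu_d\times\mu_d$. For a character occurring in $H^0(\mathcal D,\Omega^1)$, its two eigenspaces are free of rank one over $\OO_L/p$. The map between them is thus multiplication by an element of valuation at most $e/(p-1)$.

Using $\zeta_p$ and the Weil pairings, write $m=\sum_iT_i\otimes T_i'$. Put
$$W(z,z')=\sum_i\frac{\partial_zf_{T_i}}{f_{T_i}}(z)\ \frac{\partial_{z'}f_{T'_i}}{f_{T'_i}}(z').$$
The $\chi$-component of $\sum_i\omega_{T_i}\otimes\omega_{T'_i}$ has valuation at most $2e/(p-1)$. Hence $W\equiv cW_1\bmod p$, where $v(c)\le2e/(p-1)$ and $W_1\,dz\wedge dz'$ is a regular form on $\mathcal D\times\mathcal D$ with non-zero reduction. A non-zero regular differential on the special fibre of $\mathcal D$ vanishes to order at most $d(d-3)$ at any point. So some monomial of $W_1$, of degree at most $d(d-3)$ in each variable, has a unit coefficient.

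Choose $b\in\beta K$ and $b'\in\beta'K$ with valuations in $[1/d,1]$. The least valuation of a coefficient of the series $W_1(bs,b's')$ in $s,s'$ is at most $2d(d-3)$. The terms attaining it have total degree at most $2d^2(d-3)<p$. After normalising and reducing, they form a polynomial that does not vanish on all of $\F_p^2$. We thus find $K$-points $z_0,z_0'$ of the two discs for which $W_0=W(z_0,z_0')$ satisfies
\begin{equation}\label{eq:small}
v(W_0)\le\frac{2e}{p-1}+2d(d-3)<\frac{e^*}3-2 .
\end{equation}
The second inequality follows from $e/(p-1)\ge1/d$ and $p>6d^3$. The bound is less than $e$, so the congruence modulo $p$ suffices for the first.

\medskip\noindent\emph{Step 3: a second difference.}
The following computation is modelled on the role of $2$-forms in \cite[Thm.~B]{BN}. For $x,y\in L$ of valuation greater than $e^*/3$, let $\Psi(x,y)$ be the value over $L$ of $\langle\ ,\ \rangle_m$ on the divisors $(z_0+x)-(z_0)$ and $(z'_0+y)-(z'_0)$. Let $\phi_i,\phi_i'$ be the values of the two logarithmic derivatives at $z_0,z'_0$, so that $W_0=\sum_i\phi_i\phi'_i$.

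We have $f_{T_i}(z_0+x)/f_{T_i}(z_0)\equiv1+\phi_ix\bmod x^2$, and similarly for $y$. Since $v(x^2y)$ and $v(xy^2)$ exceed $e^*$, formula \eqref{eq:steinberg} gives, up to a fixed sign,
$$\Psi(x,y)=\sum_i(1+\phi_ix,1+\phi_i'y)=\sum_i(1-\phi_i\phi_i'xy,\ \phi_ix),$$
where terms with $\phi_i\phi'_ixy=0$ are omitted. For a uniformiser $\pi$ of $K$ it follows that
\begin{equation}\label{eq:second}
\Psi(\pi x,y)-\Psi(x,\pi y)=\sum_i(1-\pi\phi_i\phi_i'xy,\pi)=(1-\pi W_0xy,\ \pi).
\end{equation}
The last equality holds because $v(x^2y^2)>e^*$.

Fix $x\in\beta K$ with $e^*/3<v(x)\le e^*/3+1$. As a function of $y$, the right side of \eqref{eq:second} is additive, and the left side is invariant under $y\mapsto\beta'\sigma(y/\beta')$. By \eqref{eq:small}, every $y$ with $v(\pi W_0xy)=e^*$ satisfies $v(y)>e^*/3$. Since $p\nmid w(\pi)$, the function is non-zero by \eqref{eq:theta}. Averaging over $\Gal(L/K)$ gives $y\in\beta'K$ at which it is non-zero. All the points involved are then defined over $K$, which proves the claim.

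\medskip\noindent\emph{Step 4: the inequality $de\ge p-1$.}
Suppose that $de<p-1$. The Jacobians have good reduction over $K_1=K(\pi^{1/d})$, whose absolute ramification index is less than $p-1$. Over such a field the generic fibre functor on finite flat commutative group schemes is fully faithful \cite[Cor.~3.3.6]{Ray}. So $m$ extends to a pairing of the $p$-torsion group schemes over $\OO_{K_1}$.

Over every finite extension $K_2$ of $K_1$, the pairing $\langle\ ,\ \rangle_m$ then factors through $\Br(\OO_{K_2})=0$. But Steps 2 and 3 apply to any sufficiently ramified $K_2$, and show that this pairing is non-zero. This contradiction completes the proof.\qed

\end{document}
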